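\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\sK}{\mathcal K}
\newcommand{\sP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}
\DeclareMathOperator{\cNE}{\overline{NE}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{add}{Addendum}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{cau}{Caution}

\newcommand{\step}[2]{\par\medskip\noindent{\sc Step #1:} {\em #2.\/}}

\title{ORDERED FLIPS AND A TANGENT LINE\\
{\large A short proof of Shokurov's theorem on resulting models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
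Shokurov proved that LMMP in dimension $d-1$ and terminal termination
in dimension $d$ provide every $d$-dimensional pair, with a real
boundary, with a log minimal model or a Mori log fibration. We give a
short proof of the full statement. An infinite sequence of ordered
flips would produce a concave path of divisors with infinitely many
corners. Terminal flips make the tangent at the end of this path nef,
and the negativity lemma then forces the path to coincide with its
tangent.
\end{abstract}

This note gives a new proof of \cite[Theorem~1]{Sh}, which reduces the
construction of resulting models in the Log Minimal Model Program
(LMMP) to termination of terminal flips. The original proof rests on a
finiteness theorem for models, established by induction on the
dimension of a space of boundaries. That theorem in turn needs a
stability theorem for extremal rays, with a radius which is uniform in
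the direction and survives flops \cite[Corollary~9, Addenda~4--5]{Sh}.
The closest later work is Birkar's short proof of the klt case
\cite{Bi09}. It quotes the stability theorem, and also uses termination
with scaling from \cite{BCHM} and lc models of real log divisors.
Log canonical pairs can be reached as well through weak Zariski
decompositions and generalized pairs \cite{Bi12}, \cite{LT}. Recent
preprints prove existence of minimal models with no termination
hypothesis (\cite{OAI}; see also \cite{HW}, \cite{HH}), by a much longer
route through boundedness of Fano varieties and normalized volumes.

We use none of these results. We keep from Shokurov the ordered flips
with a generic scaling divisor and the limiting boundary on a terminal
model, and from Birkar the observation that the program for this limit
contracts no divisor. The new point is that the boundaries approach
their limit along a {\em concave\/} path. So it is enough to look in one
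direction, the tangent one, and no estimate has to be uniform or to
survive a flop. The reduced part of the boundary is simply subtracted
before the terminal model is taken, so that the general case costs
little more than the klt one.

The base field has characteristic $0$. If it is not algebraically
closed, curves are taken over its algebraic closure and regarded as
linear forms on the classes of divisors defined over the field.
A pair $(X/Z,B)$ consists of a normal variety $X$, proper over a
quasi-projective base $Z$, and an $\R$-divisor $B$ with multiplicities
in $[0,1]$; we do not require $K+B$ to be $\R$-Cartier. For lc, klt and
dlt pairs see \cite{KM}; $a(E,X,B)$ is the log discrepancy. A klt pair
is {\em terminal\/} if $a(E,X,B)>1$ for all exceptional $E$. Flips are
small and extremal, between $\Q$-factorial varieties projective over
the base. {\em Terminal termination\/} means that no infinite sequence
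of flips starts from a terminal pair; this is a special case of the
hypothesis in \cite{Sh}. LMMP in dimension $d-1$ includes the lower
dimensions. Curves and nefness are understood over the base, and a
divisor keeps its name under birational transform.

On a birational model $Y/Z$ of $X/Z$, let $B_Y^{\log}$ be the sum of $B$
and all prime divisors of $Y$ which are exceptional on $X$. A pair is
{\em strictly log terminal\/} if it is $\Q$-factorial, dlt and
projective$/Z$. Such a pair $(Y/Z,B_Y^{\log})$ is a {\em model of\/}
$(X/Z,B)$ if $a(E,Y,B_Y^{\log})>1-\mult_E B$ for each prime divisor $E$
of $X$ which is exceptional on $Y$. The model is {\em resulting\/} in two
cases. Either $K_Y+B_Y^{\log}$ is nef (a {\em strictly log minimal
model\/}), or it is negative on an extremal contraction$/Z$ to a variety
of smaller dimension (a {\em Mori log fibration\/}). The {\em numerical
log Kodaira dimension\/} is the numerical dimension of
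$K_Y+B_Y^{\log}$ over $Z$ in the first case, and $-\infty$ in the second
(cf.\ \cite{Sh96}).

\begin{theorem}[Shokurov]\label{main}
Suppose that LMMP holds in dimension $d-1$ and terminal termination
holds in dimension $d$. Then every $d$-dimensional pair $(X/Z,B)$ with
an $\R$-boundary has a strictly log minimal model or a strictly log
terminal model with a Mori log fibration.

The two cases exclude each other. The first occurs exactly when the
numerical log Kodaira dimension is nonnegative; for lc $(X,B)$, exactly
when $K+B$ is pseudo-effective$/Z$.
\end{theorem}

\begin{add}
If $(X/Z,B)$ is strictly log terminal, then finitely many flips and
divisorial contractions lead from it to a resulting model.
\end{add}

\begin{cor}[{\cite[Corollary~2]{Sh}}]
Every pair of dimension $4$ has a resulting model.
\end{cor}

\begin{proof}
The two hypotheses hold for $d=4$ by \cite{Sh96} and \cite{Sh04}.
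\end{proof}

Besides resolution of singularities, we quote four standard facts.
Each of them is also an input of \cite{Sh}.

\begin{description}
\item{\rm (A)} {\em Cone theorem.\/}
Let $(X,\Delta)$ be lc, of dimension $d$ and projective$/Z$. Each
$(K+\Delta)$-negative extremal ray of $\cNE(X/Z)$ is contractible and
contains a curve $C$ with $(K+\Delta,C)\ge-2d$
(\cite{Ka}, \cite[Theorem~1.1]{Fu11}).

\item{\rm (B)} {\em Flips.\/}
Under LMMP in dimension $d-1$, flips of $\Q$-factorial klt pairs, and
hence of $\Q$-factorial dlt pairs, exist in dimension $d$ \cite{HM}.

\item{\rm (C)} {\em Special termination.\/}
Under LMMP in dimension $d-1$, in any sequence of flips of a
$d$-dimensional $\Q$-factorial dlt pair $(X/Z,B)$, all but finitely many
flipping loci are disjoint from $\rddown{B}$
(\cite[Theorem~2.3]{Sh03}, \cite[Theorem~4.2.1]{Fu07}).

\item{\rm (D)} {\em Negativity.\/}
Let $p$ be a proper birational morphism of normal varieties and $F$ a
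$p$-exceptional $\R$-Cartier divisor. If $-F$ is $p$-nef, then $F\ge0$
\cite[Lemma~3.39]{KM}.
\end{description}

We also use the elementary properties of flips and divisorial
contractions \cite[\S3.7]{KM}. They preserve strict log terminality.
They decrease no log discrepancy and increase some, including that of
a contracted divisor. They induce surjections, defined over $\Q$, of the
spaces $N^1(X/Z)$, and only finitely many in a sequence are divisorial.
A divisor which is trivial on the contracted ray has the same pullback
from both sides to a common resolution.

Divisors on different models are compared as {\em b-divisors\/}, that is,
by their multiplicities in all prime divisors of all models. The {\em
trace\/} of a b-divisor on a model is the part supported in the prime
divisors of that model. The pullbacks of an $\R$-Cartier divisor $L$ form
a b-divisor $\overline L$, and $L\ge0$ implies $\overline L\ge0$. The
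canonical divisors of a fixed rational top form make up a b-divisor $\sK$.

The next three lemmas are well known, and we include their proofs.

\begin{lemma}[Traces of nef divisors]\label{neg}
Let $V$ and $V'$ be birational $\Q$-factorial varieties, projective$/Z$.
Let $L$ be nef on $V$, and let $L'$ be the trace of $\overline L$ on $V'$.
Then $\overline L\le\overline{L'}$, and each curve $C\subset V'$ with
$(L',C)<0$ lies in the indeterminacy locus of $V'\dashrightarrow V$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the projections of the normalized graph to $V'$ and
$V$. By (D), $p^*L'=q^*L+F$ with $F\ge0$ and $p$-exceptional. Over the
domain of $V'\dashrightarrow V$ the map $p$ is an isomorphism. If $C$
meets this domain, its birational transform is not in $\Supp F$, and
so $(L',C)\ge0$.
\end{proof}

\begin{lemma}[A ray at the threshold; cf.\ {\cite[Proposition~1]{Sh}},
{\cite[Lemma~3.1]{Bi10}}]\label{ray}
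Let $X$ be $\Q$-factorial and projective$/Z$, let $(X,\Gamma)$ and
$(X,\Gamma')$ be lc, and let $K+\Gamma$ be nef. Then either
$K+(1-t)\Gamma+t\Gamma'$ is nef for all small $t>0$, or some extremal ray
$R$ has $(K+\Gamma,R)=0$ and $(K+\Gamma',R)<0$.
\end{lemma}

\begin{proof}
In each $(K+\Gamma')$-negative extremal ray take a curve $C$ of least
degree. By (A), $(K+\Delta,C)\ge-2d$ for every lc boundary $\Delta$, where
$d=\dim X$. The lc boundaries supported in $\Supp\Gamma$ form a rational
polytope, as one sees on a log resolution. So $\Gamma$ is a convex
combination of rational lc boundaries $\Delta_j$. The numbers
$(K+\Delta_j,C)$ are bounded below and lie in $\frac1m\Z$ for a fixed $m$.
Hence $(K+\Gamma,C)$ takes only finitely many values $\le1$. If it never
vanishes, it is always at least some $\delta>0$. Then
$K+(1-t)\Gamma+t\Gamma'$ is nonnegative on these rays once
$(1-t)\delta\ge2dt$. On the other extremal rays both $K+\Gamma$ and
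$K+\Gamma'$ are nonnegative.
\end{proof}

From now on we work in dimension $d$ under the hypotheses of
Theorem~\ref{main}.

\begin{lemma}[Terminal model]\label{term}
For a quasi-projective klt pair $(X,\Delta)$ there are a $\Q$-factorial
terminal pair $(Y,\Delta_Y)$ and a projective birational morphism
$f\colon Y\to X$ with $K_Y+\Delta_Y=f^*(K+\Delta)$. It extracts exactly
the exceptional divisors $E$ with $a(E,X,\Delta)\le1$, which are
therefore finite in number.
\end{lemma}

\begin{proof}[Proof-Construction]
There is a log resolution $g\colon W\to X$ with
$K_W+\Delta_W=g^*(K+\Delta)+F$, where $\Delta_W,F\ge0$ have no common
component, $F$ is exceptional, and $\Supp\Delta_W$ is smooth
\cite[Proposition~2.36]{KM}. The pair $(W,\Delta_W)$ is terminal. Run its
LMMP over $X$. Negative curves lie in $\Supp F$, so no component of
$\Delta_W$ is contracted. Thus the pair stays terminal and the program
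stops. At the end $F$ is nef$/X$, hence zero by (D). The last assertion
holds because $\Delta_Y\ge0$ and $(Y,\Delta_Y)$ is terminal.
\end{proof}

Now we come to the main step.

\begin{theorem}[Strictly ordered flips terminate]\label{ord}
Let $X_1\dashrightarrow X_2\dashrightarrow\cdots/Z$ be a sequence of
$(K+B)$-flips. Suppose that divisors $H\ge0$, $0\le S\le B$ and numbers
$\lambda_0>\lambda_1>\dots>0$ satisfy:
\begin{description}
\item{\rm (1)} $(X_1,B+\lambda_0H)$ is lc and $(X_1,B-S+\lambda_0H)$ is klt;
\item{\rm (2)} $D(t)=K+B+tH$ is nef on $X_i$ for
$t\in[\lambda_i,\lambda_{i-1}]$;
\item{\rm (3)} all flipping loci are disjoint from $\Supp S$.
\end{description}
Then the sequence is finite.
\end{theorem}

\begin{proof}
Suppose that it is infinite.

\step{1}{A concave path}
Let $\sD_i(t)$ be the b-divisor of pullbacks of $D(t)$ from $X_i$. It is
an affine function of $t$, and is nondecreasing since $H\ge0$. The
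functions $\sD_i$ and $\sD_{i+1}$ are distinct, because a flip changes
some log discrepancy. Put $\lambda=\lim\lambda_i$. Replacing $B$ by
$B+\lambda H$ and $\lambda_i$ by $\lambda_i-\lambda$ only shifts the
parameter, so we can assume that $\lambda_i\to0$. By (2) and
Lemma~\ref{neg},
$$
\sP(t):=\min_j\sD_j(t)=\sD_i(t)\qquad
\text{for } t\in[\lambda_i,\lambda_{i-1}].
$$
Thus every multiplicity of $\sP(t)$ is a concave nondecreasing function on
$(0,\lambda_0]$. (This is the convexity of Nakayama's negative part
\cite[Chapter~III]{Na} in an elementary case.) We will show that $\sP$ is
affine near $0$. That gives $\sD_i=\sD_{i+1}$ for $i\gg0$, a contradiction.

\step{2}{The path on a terminal model}
By (3), $X_1\dashrightarrow X_i$ identifies neighborhoods of $\Supp S$, so
$\overline S$ does not depend on $i$. For $t\in[\lambda_i,\lambda_{i-1}]$
and any prime divisor $E$,
$$
\mult_E\bigl(\sP(t)-\sK-\overline S\bigr)=1-a(E,X_i,B-S+tH).
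$$
Consider the set of exceptional $E$ for which this number is $\ge0$. It is
finite for $t=\lambda_0$ by Lemma~\ref{term}, and can only shrink as $t$
decreases. Omit finitely many flips and renumber, so that the set does
not depend on $t$. Condition (1) persists since $\sP$ is nondecreasing.

Let $f\colon Y\to X_1$ be a terminal model of $(X_1,B-S+\lambda_0H)$, and
put $M=f^*S$. Since $f$ extracts exactly the above set, the trace of
$\sP(t)$ on $Y$ is
$$
P(t)=K_Y+\Delta(t)+M,\qquad 0\le\Delta(t)\le\Delta(\lambda_0).
$$
By the choice of $Y$ and by (1),
\begin{description}
\item{\rm (4)} if $0\le\Gamma\le\Delta(\lambda_0)$, then $(Y,\Gamma)$ is
terminal and $(Y,\Gamma+M)$ is lc.
\end{description}

\step{3}{The tangent}
Put $\Theta=\lim_{t\to0}\Delta(t)$, $P=K_Y+\Theta+M$ and $G(t)=P(t)-P$.
Then $0\le G(t)\le G(\lambda_0)$ and $f_*G(t)=tH\ne0$. In the finite
dimensional space of divisors supported in $\Supp G(\lambda_0)$, choose a
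limiting direction
$$
G=\lim_{k\to\infty}\frac{G(t_k)}{\|G(t_k)\|},\qquad t_k\to0.
$$
We have $G\ge0$, $G\ne0$, and $f_*G=cH$ with $c=\lim t_k/\|G(t_k)\|\ge0$.
Concavity gives $t_kG(t)\le tG(t_k)$ for $t_k<t$. Dividing by $\|G(t_k)\|$
and passing to the limit, we see that the path lies below its tangent:
\begin{description}
\item{\rm (5)} $c\,G(t)\le t\,G$ for all $t\in(0,\lambda_0]$.
\end{description}

\step{4}{The tangent becomes nef}
Let $Y'$ be obtained from $Y$ by finitely many flips disjoint from
$\Supp M$. Let $R$ be a contractible extremal ray on $Y'$ such that
$$
(P,R)<0,\qquad\text{or}\qquad (P,R)=0\ \text{ and }\ (G,R)<0.
$$
In both cases $(P(t_k),R)<0$ for some $k$. By Lemma~\ref{neg}, all curves
of $R$ lie in the indeterminacy locus of $Y'\dashrightarrow X_i$, where
$t_k\in[\lambda_i,\lambda_{i-1}]$. This locus has codimension $\ge2$. It
misses $\Supp M$, because
$Y'\dashrightarrow Y\to X_1\dashrightarrow X_i$ is regular near $\Supp M$.
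So {\em the contraction of $R$ is small, and its exceptional locus is
disjoint from $\Supp M$.\/} In particular, $(M,R)=0$.

First flip $P$-negative extremal rays for as long as there are any. They
are contractible by (A) for the lc boundary $\Theta+M$. By what we just
proved they give flips of the terminal pair $(Y,\Theta)$. So the process
stops, and $P$ becomes nef.

Choose $s>0$ so small that $sG\le G(\lambda_0)$ and that the finitely many
rays flipped so far are negative for $P+sG$. By (4), the boundary
$\Theta+sG$ is terminal and $\Theta+sG+M$ is lc, on $Y$ and therefore on the
current model. Now flip extremal rays with $(P,R)=0$ and $(G,R)<0$ for as
long as there are any. They are contractible by (A) for $\Theta+sG+M$, and
they give flips for the terminal boundary $\Theta+sG$. So this process also
stops, on a model $Y'$, and it keeps $P$ nef. By Lemma~\ref{ray} with
$\Gamma=\Theta+M$ and $\Gamma'=\Gamma+sG$, there is $\ep>0$ such that
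$P+uG$ is nef on $Y'$ for all $u\in[0,\ep]$.

\step{5}{The path equals its tangent}
In this step bars denote pullbacks from $Y'$. Every prime divisor of $X_j$
appears on $Y'$, so the trace of $\overline{P+uG}$ on $X_j$ is $D(cu)$. By
Lemma~\ref{neg},
\begin{description}
\item{\rm (6)} $\overline{P+uG}\le\sD_j(cu)$ for all $j$ and all
$u\in[0,\ep]$.
\end{description}
If $c=0$, then (6) and $\sD_j(0)\le\sD_j(\lambda_j)$ give
$P+\ep G\le P(\lambda_j)$ for all $j$. In the limit $G\le0$, which is false.
Hence $c>0$. For small $t>0$ and $u=t/c$ we obtain
$$
\sP(t)\ \le\ \overline{P(t)}\ \le\ \overline{P+uG}\ \le\ \sP(t),
$$
by Lemma~\ref{neg}, (5) and (6) respectively. So
$\sP(t)=\overline P+(t/c)\overline G$ is affine near $0$, which is the
contradiction announced in Step~1.
\end{proof}

\begin{cau}
In Step~4 the index $k$ depends on the ray, and $\ep$ is chosen only after
the last flip. We never try to reach a prescribed divisor $P(t_k)$ by
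$P$-trivial flips. That is the point at which \cite{Sh} and \cite{Bi09}
need uniform stability of rays.
\end{cau}

\begin{proof}[Proof-Construction of Theorem~\ref{main} and the Addendum]
In Steps~1--3 the pair $(X/Z,B)$ is strictly log terminal.

\step{1}{A generic divisor}
(Cf.\ \cite[proof of Theorem~1, Steps~3 and~6]{Sh}.)
Take $H=\sum h_jH_j$ with $0<h_j<1$, where the $H_j$ are general very ample
divisors whose classes span $N^1(X/Z)$, and so many that $K+B+H$ is
ample$/Z$. Then $(X,B+H)$ is lc. Perturb the $h_j$ so that the class of $H$
avoids the countably many proper subspaces $V+\R[K+B]$, where
$V\subset N^1(X/Z)$ is a rational subspace of codimension $2$. For $t>0$ the
class of $D(t)=K+B+tH$ then lies in no such $V$. Hence, on any model reached
from $X$ by flips and divisorial contractions,
\begin{description}
\item{$(*)$} for fixed $t>0$, all curves $C$ with $(D(t),C)=0$ lie in one ray.
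\end{description}

\step{2}{Ordered flips}
Start with $X_1=X$ and $\lambda_0=1$. Suppose that $(X_i,B+\lambda_{i-1}H)$
is lc and $D(\lambda_{i-1})$ is nef on $X_i$. Let $\lambda_i$ be the least
$t\ge0$ for which $D(t)$ is nef on $X_i$. If $\lambda_i=0$, we have a strictly
log minimal model. Otherwise Lemma~\ref{ray}, with $\Gamma=B+\lambda_iH$ and
$\Gamma'=B$, gives an extremal ray $R_i$ with
$$
(D(\lambda_i),R_i)=0,\qquad (K+B,R_i)<0.
$$
If its contraction is a Mori log fibration, we stop. If not, let
$X_i\dashrightarrow X_{i+1}$ be the divisorial contraction or the flip. It is
crepant for $B+\lambda_iH$, so the construction continues on $X_{i+1}$.

\step{3}{Termination}
Suppose that the construction never stops. By (C), there is $n$ such that
for $i\ge n-1$ all the maps $X_i\dashrightarrow X_{i+1}$ are flips disjoint
from $S=\rddown{B}$. A flipped curve on $X_{i+1}$ is trivial for
$D(\lambda_i)$ and positive for $K+B$, so it is not in $R_{i+1}$. By $(*)$,
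$\lambda_{i+1}<\lambda_i$ for $i\ge n-1$.

Take $\mu\in(\lambda_n,\lambda_{n-1})$. The pair $(X_n,B+\lambda_{n-1}H)$ is
lc, and $(X_n,B-S)$ is klt because $(X_n,B)$ is $\Q$-factorial and dlt. Hence
$(X_n,B+\mu H)$ is lc and, by convexity, $(X_n,B-S+\mu H)$ is klt. The flips
starting from $X_n$, with the numbers $\mu>\lambda_n>\lambda_{n+1}>\cdots$,
contradict Theorem~\ref{ord}. This proves the Addendum.

\step{4}{Arbitrary pairs}
By Chow's lemma and Hironaka's theorem, $(X,B)$ has a log resolution $W$ which
is projective$/Z$. Apply the Addendum to $(W/Z,B_W^{\log})$. The boundary on
the final variety $Y$ is $B_Y^{\log}$. A prime divisor $E$ of $X$ which is
exceptional on $Y$ was contracted on the way, so its log discrepancy has
become greater than $1-\mult_EB$. Thus $(Y/Z,B_Y^{\log})$ is a resulting
model of $(X/Z,B)$.

\step{5}{The two cases}
Let $Y$ be any resulting model, or a log resolution, or $X$ itself if
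$(X,B)$ is lc. On a log resolution $W$ of $(X,B)$ with a birational morphism
$q\colon W\to Y$, the definitions give
$$
K_W+B_W^{\log}=q^*(K_Y+B_Y^{\log})+F,
$$
where $F$ is effective and $q$-exceptional. So $K_Y+B_Y^{\log}$ is
pseudo-effective$/Z$ if and only if $K_W+B_W^{\log}$ is. Any two such $Y$ are
dominated by one $W$, so this property does not depend on $Y$. It holds on a
minimal model, where the divisor is nef. It fails on a Mori log fibration,
where the divisor is negative on a covering family of curves. This proves the
second part of the theorem. It also shows that the statement is unchanged if
the numerical log Kodaira dimension is defined as Nakayama's numerical
dimension \cite{Na} of $K_W+B_W^{\log}$, which is nonnegative exactly for
pseudo-effective divisors.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[Bi09]{Bi09}
C.~Birkar, {\em Log minimal models according to Shokurov},
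Algebra Number Theory {\bf 3} (2009), 951--958.

\bibitem[Bi10]{Bi10}
C.~Birkar, {\em On existence of log minimal models},
Compos. Math. {\bf 146} (2010), 919--928.

\bibitem[Bi12]{Bi12}
C.~Birkar, {\em On existence of log minimal models and weak Zariski
decompositions}, Math. Ann. {\bf 354} (2012), 787--799.

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, {\em Existence of minimal
models for varieties of log general type},
J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem[Fu07]{Fu07}
O.~Fujino, {\em Special termination and reduction to pl flips}, in:
Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007, 63--75.

\bibitem[Fu11]{Fu11}
O.~Fujino, {\em Fundamental theorems for the log minimal model program},
Publ. Res. Inst. Math. Sci. {\bf 47} (2011), 727--789.

\bibitem[HM]{HM}
C.~Hacon, J.~McKernan, {\em Extension theorems and the existence of flips},
in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007, 76--110.

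\bibitem[HW]{HW}
C.~Hacon, P.~Wang, {\em Termination of the K\"ahler MMP with scaling},
arXiv:2611.29683.

\bibitem[HH]{HH}
Z.~Hu, Z.~Huang, {\em Termination and finiteness of log canonical MMPs with
an ample divisor in the boundary}, arXiv:2612.37599.

\bibitem[Ka]{Ka}
Y.~Kawamata, {\em On the length of an extremal rational curve},
Invent. Math. {\bf 105} (1991), 609--611.

\bibitem[KM]{KM}
J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem[LT]{LT}
V.~Lazi\'c, N.~Tsakanikas, {\em On the existence of minimal models for log
canonical pairs}, Publ. Res. Inst. Math. Sci. {\bf 58} (2022), 311--339.

\bibitem[Na]{Na}
N.~Nakayama, {\em Zariski-decomposition and abundance},
MSJ Memoirs {\bf 14}, 2004.

\bibitem[OAI]{OAI}
OpenAI, {\em Minimal models and Mori fibre spaces for generalized log
canonical $\Q$-pairs}, preprint, September 2026,
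\texttt{github.com/openai/math}.

\bibitem[Sh96]{Sh96}
V.~V.~Shokurov, {\em 3-fold log models},
J. Math. Sci. {\bf 81} (1996), 2667--2699.

\bibitem[Sh03]{Sh03}
V.~V.~Shokurov, {\em Prelimiting flips},
Proc. Steklov Inst. Math. {\bf 240} (2003), 75--213.

\bibitem[Sh04]{Sh04}
V.~V.~Shokurov, {\em Letters of a bi-rationalist. V. Minimal log
discrepancies and termination of log flips},
Proc. Steklov Inst. Math. {\bf 246} (2004), 315--336.

\bibitem[Sh]{Sh}
V.~V.~Shokurov, {\em Letters of a bi-rationalist. VII. Ordered termination},
Proc. Steklov Inst. Math. {\bf 264} (2009), 178--200; arXiv:math/0607822.

\end{thebibliography}

\end{document}
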